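\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\title[Idempotents need not have augmentation one]{Idempotents in integral quandle rings need not have augmentation one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

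\begin{abstract}
We construct a finite connected quandle whose integral quandle ring contains a non-zero idempotent of augmentation zero.
This disproves the augmentation conjecture of Elhamdadi, Nunez and Singh.
The proof rests on a cyclic family of elements, each of which is fixed by its successor and annihilated by every other member of the family.
The same family yields much more: for each $d$ there is one finite connected quandle whose augmentation ideal contains every non-associative algebra of rank $d$, over any commutative ring of coefficients.
In the opposite direction, we prove the conjecture for quandles with a finite solvable inner automorphism group, and hence for all finite latin quandles.
\end{abstract}

\maketitle

\section{Introduction}

Must the coefficients of a non-zero idempotent in an integral quandle ring add up to $1$?
The sum of the coefficients, called the augmentation, is multiplicative, so the only other possible value is $0$.
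Elhamdadi, Nunez and Singh conjectured that this value never occurs \cite[Conjecture 6.2]{ENS}, and their statement is now known as the \emph{augmentation conjecture} \cite{Ta}.
In this paper we show that it is false, even for a conjugacy class in a finite alternating group.

The conjecture is modelled on a classical fact about groups.
By a theorem of Kaplansky, the only idempotents in an integral group ring are $0$ and $1$ (see \cite[Chapter 2]{Passman}), although the rational group ring of a finite group has many.
Let us recall how the corresponding question for quandles has developed.

Quandles were introduced by Joyce and Matveev as an algebraic form of the Reidemeister moves \cite{Joyce, Matveev}.
Bardakov, Passi and Singh associated to each quandle $Q$ a non-associative ring $\Z[Q]$ \cite{BPS}, and they began the study of its idempotents in \cite{BPS2}.
These idempotents are used in \cite{ENS} to strengthen coloring invariants of links.
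Every element of $Q$ is an idempotent in $\Z[Q]$, and there are often others.
For instance, \cite{ENSS} exhibits infinite families of them for connected quandles and for quandle coverings.
All of these have augmentation $1$, as do all the idempotents in the tables of \cite{ENS}.

As far as we know, all earlier results on the conjecture over $\Z$ are positive and concern special families.
It holds for free quandles \cite{ENSS}, for latin dihedral quandles \cite{KaurSingh, ETV}, and more generally for semi-latin Takasaki quandles \cite{ETV}.
In these cases the only non-zero idempotents are the elements of $Q$.
Most recently, Ta has studied the conjecture for medial quandles, and has determined the coefficient domains of characteristic $0$ over which it holds for a given finite Alexander quandle \cite{Ta}.

The paper has three principal results: Theorem \ref{thm: solvable}, Theorem \ref{thm: universal}, and Corollary \ref{cor: main}.
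Corollary \ref{cor: main} is the counterexample.
It is the rank one case of Theorem \ref{thm: universal}, which says that for each $d$ there is a finite connected quandle $Q$ such that, for every commutative ring $R$, all $R$-algebras that are free of rank $d$ embed in the augmentation ideal of $R[Q]$.
Theorem \ref{thm: solvable} shows that the conjecture is true when the inner automorphism group of $Q$ is finite and solvable.
So among finite quandles, every counterexample involves a non-abelian simple group.

We do not solve the quadratic equation $u * u = u$ directly.
Instead, we look for elements $u_k$, indexed by $\Z/n\Z$, such that $u_k * u_{k+1} = u_k$ and all other products $u_i * u_j$ vanish, and we let $u$ be their sum.
A cycle in which each term is acted on by the next is familiar from Higman's group \cite{Higman}.
The advantage here is that the relations $u_k * u_{k+1} = u_k$ survive tensor products, while a product vanishes as soon as it vanishes in one tensor factor.
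The unwanted products can therefore be removed separately, in different finite groups.
We close our cycles by means of a lemma of P.~Hall \cite{Hall}.
The constructions are elementary and use no computer calculations.

\section{Preliminaries}

In this paper, rings and algebras need not be associative or unital, except for rings of coefficients, which are commutative, associative and unital.
Groups act on the right, and we write $x^g = g^{-1} x g$.
The cycle $(t \; \alpha \; \beta)$ sends $t$ to $\alpha$, $\alpha$ to $\beta$, and $\beta$ to $t$.

\begin{definition}[{\cite{Joyce, Matveev}}]
A \emph{quandle} is a non-empty set $Q$ with a binary operation $*$ such that, for each $y \in Q$, the map $S_y \colon x \mapsto x * y$ is an automorphism of $(Q,*)$ that fixes $y$.
The group generated by the maps $S_y$ is denoted $\Inn(Q)$.
We call $Q$
\begin{itemize}
 \item \emph{connected} if $\Inn(Q)$ is transitive on $Q$, and
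 \item \emph{latin} if $y \mapsto x * y$ is a bijection for each $x \in Q$.
\end{itemize}
\end{definition}

\noindent A group $G$ with the operation $x * y = x^y$ is a quandle, denoted $\Conj(G)$, and each conjugacy class is a subquandle.

For a set $\Omega$, let $\Z\Omega$ be the free abelian group on $\Omega$.
For $\xi = \sum_t \xi_t t \in \Z\Omega$ we put $\eps(\xi) = \sum_t \xi_t$, and the \emph{support} of $\xi$ is the set of those $t$ with $\xi_t \neq 0$.

\begin{definition}[{\cite{BPS}}]
Let $Q$ be a quandle and $R$ a ring of coefficients.
The \emph{quandle ring} $R[Q]$ is the free $R$-module on $Q$, equipped with the bilinear extension of $*$.
The \emph{augmentation} $\eps \colon R[Q] \to R$ is the homomorphism sending each element of $Q$ to $1$, and its kernel is the \emph{augmentation ideal}.
\end{definition}

The following well-known example explains why the conjecture is stated over $\Z$.

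\begin{example}
Let $Q$ be a finite latin quandle with $n > 1$ elements, and let $s \in \Q[Q]$ be the sum of its elements.
Then $x * s = s * x = s$ for all $x \in Q$, and $s * s = ns$.
Hence $x - \frac{1}{n} s$ is a non-zero idempotent of augmentation $0$.
\end{example}

For a group $G$, we abbreviate $\Z[\Conj(G)]$ to $\Z[G]$.
Its additive group is that of the group ring $\Z G$.
We always write $*$ for the quandle product, and we use juxtaposition for the product in $\Z G$ and for the action of $\Z G$ on a permutation module.
Thus
\[
  a * b = \sum_{g \in G} b_g \, a^g \qquad (a, b \in \Z[G]).
\]
Three consequences of this formula will be used repeatedly.
First, conjugation by an element of $G$ is an automorphism of $\Z[G]$.
Second, if $G$ is abelian, then $a * b = \eps(b) a$.
Third, $\Z[G \times H] = \Z[G] \otimes \Z[H]$, with
\begin{equation} \label{eq: tensor}
  (a \otimes a') * (b \otimes b') = (a * b) \otimes (a' * b').
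\end{equation}

We also need Hall's lemma, and we include its short proof.

\begin{lemma}[{\cite{Hall}}] \label{lem: hall}
Let $\theta \colon K \to K'$ be an isomorphism between subgroups of a finite group $G$.
Then there are a finite group $G' \supseteq G$ and an element $\phi \in G'$ such that $x^\phi = \theta(x)$ for all $x \in K$.
\end{lemma}
\begin{proof}
Embed $G$ in $G' = \Sym(G)$ by right multiplication.
An element $x \in K$ can act on $G$ by $g \mapsto gx$ or by $g \mapsto g\theta(x)$.
These two actions of $K$ are free and have the same number of orbits.
So there is a bijection $\phi$ of $G$ with $(gx)\phi = (g\phi)\theta(x)$ for all $g \in G$ and $x \in K$.
This says that $x \phi = \phi \, \theta(x)$ in $G'$.
\end{proof}

\section{Chains in $\Z[G]$}

The purpose of this section is to produce the cyclic family described in the introduction (Theorem \ref{thm: isolated chain}).
We begin with the part of its structure that is preserved by tensor products.

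\begin{definition} \label{def: chain}
Let $A$ be a ring and $G$ a finite group.
An \emph{$A$-chain} in $G$ is a sequence of additive maps $f_k \colon A \to \Z[G]$, $k \in \Z$, such that
\begin{equation} \label{eq: chain}
  f_k(a) * f_{k+1}(a') = f_k(aa') \qquad \text{for all } a, a' \in A
\end{equation}
and all $k$.
It is \emph{periodic} if there is an $n \geq 1$ with $f_{k+n} = f_k$ for all $k$.
When $A = \Z$, we identify $f_k$ with $v_k = f_k(1)$ and speak simply of a \emph{chain}.
In this case \eqref{eq: chain} reads $v_k * v_{k+1} = v_k$.
\end{definition}

A finite piece of a chain can be closed up as soon as its two ends are abstractly isomorphic.

\begin{lemma} \label{lem: closing}
Let $G$ be a finite group, let $m \geq 1$, and let $f_l, f_{l+1}, \ldots, f_{l+m} \colon A \to \Z[G]$ be additive maps that satisfy \eqref{eq: chain} for $l \leq k < l+m$.
Suppose that there is an isomorphism $\theta \colon K \to K'$ between subgroups of $G$ such that $f_l(A) \subseteq \Z[K]$ and $f_{l+m} = \theta \circ f_l$.
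Then the given maps extend to a periodic $A$-chain in a finite group $G' \supseteq G$, and there is a $\phi \in G'$ such that $f_{k+m}(a) = f_k(a)^\phi$ for all $k$ and $a$.
\end{lemma}
\begin{proof}
Take $G'$ and $\phi$ from Lemma \ref{lem: hall}, and put
\[
  f_{r + qm}(a) = f_r(a)^{\phi^q} \qquad (l \leq r < l+m, \ q \in \Z).
\]
Since $f_{l+m}(a) = f_l(a)^\phi$, this agrees with the given maps, and the formula also holds for $r = l+m$.
Each instance of \eqref{eq: chain} is therefore a conjugate of one of the given instances.
The chain is periodic because $\phi$ has finite order.
\end{proof}

\subsection{Chains of $3$-cycles}

Let $\Omega$ be a finite set and let $\alpha, \beta \in \Omega$ be distinct.
For $\xi \in \Z(\Omega \setminus \{\alpha, \beta\})$ we define
\[
  c(\xi; \alpha, \beta) = \sum_t \xi_t \, (t \; \alpha \; \beta) \in \Z[\Sym(\Omega)].
\]
The next lemma describes how such an element is acted on, and how it acts.

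\begin{lemma} \label{lem: three cycles}
Let $\xi \in \Z(\Omega \setminus \{\alpha, \beta\})$.
\begin{enumerate}[(i)]
 \item If every permutation in the support of $b \in \Z[\Sym(\Omega)]$ fixes $\alpha$ and $\beta$, then $c(\xi; \alpha, \beta) * b = c(\xi b; \alpha, \beta)$. \label{item: acted on}
 \item If $\eps(\xi) = 0$ and $\xi_t = -1$, then $(t - \alpha) \, c(\xi; \alpha, \beta) = t - \alpha$ in $\Z\Omega$. \label{item: eigenvector}
\end{enumerate}
\end{lemma}
\begin{proof}
If $g$ fixes $\alpha$ and $\beta$, then $(t \; \alpha \; \beta)^g = (tg \; \alpha \; \beta)$, which gives (\ref{item: acted on}).

For (\ref{item: eigenvector}), put $b = c(\xi; \alpha, \beta)$.
The cycle $(s \; \alpha \; \beta)$ sends $t$ to $\alpha$ if $s = t$ and fixes $t$ otherwise, and it always sends $\alpha$ to $\beta$.
Hence
\[
  t b = \xi_t \alpha + (\eps(\xi) - \xi_t) t = t - \alpha
  \qquad \text{and} \qquad
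  \alpha b = \eps(\xi) \beta = 0. \qedhere
\]
\end{proof}

For $n \geq 4$, let $\Omega_n$ be a set of $2n$ points $p_k, q_k$, where $k \in \Z/n\Z$, and define
\begin{equation} \label{eq: b}
  b_k = c(p_{k+1} - p_k; \, p_{k-1}, q_k) = (p_{k+1} \; p_{k-1} \; q_k) - (p_k \; p_{k-1} \; q_k) \in \Z[\Sym(\Omega_n)].
\end{equation}

\begin{proposition} \label{prop: far}
The elements $b_k$ have augmentation $0$ and pairwise disjoint supports.
Moreover,
\begin{enumerate}[(i)]
 \item $b_k * b_{k+1} = b_k$ for all $k$, and
 \item $b_i * b_j = 0$ unless $j \in \{i-2, i-1, i, i+1\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The augmentation is clearly $0$.
The supports are disjoint since both cycles in $b_k$ move $q_k$ and no other $q_j$.

The cycles in $b_{k+1}$ move only $p_k$, $p_{k+1}$, $p_{k+2}$ and $q_{k+1}$.
As $n \geq 4$, they fix $p_{k-1}$ and $q_k$.
By Lemma \ref{lem: three cycles}(\ref{item: eigenvector}) we have $(p_{k+1} - p_k) b_{k+1} = p_{k+1} - p_k$, so (i) follows from Lemma \ref{lem: three cycles}(\ref{item: acted on}).

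Write $b_j = g - g'$ as in \eqref{eq: b}.
Both $g$ and $g'$ send $p_{j-1}$ to $q_j$, so they agree outside $\{p_j, p_{j+1}, q_j\}$.
If $j \notin \{i-2, i-1, i, i+1\}$, then this set is disjoint from $\{p_{i-1}, p_i, p_{i+1}, q_i\}$.
Thus $g$ and $g'$ agree on every point moved by the cycles in $b_i$, and $b_i * b_j = b_i^{\,g} - b_i^{\,g'} = 0$.
\end{proof}

\subsection{Removing the remaining products}

It remains to deal with the products $b_j * b_j$, $b_{j+1} * b_j$ and $b_{j+2} * b_j$.
For this we use a second chain, in which every fourth term has an extra central factor of augmentation $0$.
The factor is $h - h^2$, with $h$ of order $6$.
It can still act with eigenvalue $1$, because $\zeta - \zeta^2 = 1$ for a primitive sixth root of unity $\zeta$.

\begin{proposition} \label{prop: near}
There is a periodic chain $(v_k)$ in a finite group such that each $v_k$ is non-zero with coefficients in $\{0, \pm 1\}$, and such that
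\[
  v_j * v_j = v_{j+1} * v_j = v_{j+2} * v_j = 0 \qquad \text{whenever } 4 \mid j.
\]
\end{proposition}
\begin{proof}
Let $H = \Sym(\Omega_4)$, let $b_0, b_1, b_2 \in \Z[H]$ be given by \eqref{eq: b} with $n = 4$, and let $C = \langle h \rangle$ be cyclic of order $6$.
The group $H \times C$ acts faithfully on $T = \Omega_4 \times C$, coordinate by coordinate.
Adjoin four new points $\alpha, \beta, \alpha', \beta'$ to $T$, and let $G$ be the symmetric group on the resulting set.
We regard $H \times C$ as a subgroup of $G$ that fixes the new points.

Define three elements of $\Z[H \times C] \subseteq \Z[G]$ by
\[
  v_0 = b_0 \otimes (h - h^2), \qquad v_1 = b_1 \otimes 1, \qquad v_2 = b_2 \otimes 1.
\]
By \eqref{eq: tensor} and Proposition \ref{prop: far}, we have $v_0 * v_1 = v_0$ and $v_1 * v_2 = v_1$.
Since $C$ is abelian and $\eps(h - h^2) = 0$, we have $a * (h - h^2) = 0$ for every $a \in \Z[C]$.
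Therefore
\begin{equation} \label{eq: near}
  v_0 * v_0 = v_1 * v_0 = v_2 * v_0 = 0.
\end{equation}

Next we extend the chain two steps to the left.
Put $\eta = 1 + h - h^3 - h^4$.
In the group ring $\Z C$,
\[
  \eta (h - h^2) = (h + h^2 - h^4 - h^5) - (h^2 + h^3 - h^5 - 1) = \eta.
\]
Lemma \ref{lem: three cycles}(\ref{item: eigenvector}), applied to $b_0 = c(p_1 - p_0; p_3, q_0)$, gives $(p_0 - p_3) b_0 = p_0 - p_3$.
Hence the vector
\[
  \xi = (p_0 - p_3) \otimes \eta \in \Z T
\]
satisfies $\xi v_0 = \xi$.
Note that $\eps(\xi) = 0$, and that the point $t = (p_3, 1)$ has coefficient $-1$ in $\xi$.
Let
\[
  v_{-1} = c(\xi; \alpha, \beta) \qquad \text{and} \qquad v_{-2} = c(t - \alpha; \alpha', \beta').
\]
The support of $v_0$ fixes $\alpha$ and $\beta$, so Lemma \ref{lem: three cycles}(\ref{item: acted on}) gives $v_{-1} * v_0 = v_{-1}$.
The support of $v_{-1}$ fixes $\alpha'$ and $\beta'$, and $(t - \alpha) v_{-1} = t - \alpha$ by Lemma \ref{lem: three cycles}(\ref{item: eigenvector}).
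So in the same way $v_{-2} * v_{-1} = v_{-2}$.

Finally, compare the two ends:
\[
  v_{-2} = (t \; \alpha' \; \beta') - (\alpha \; \alpha' \; \beta'), \qquad
  v_2 = \big( (p_3 \; p_1 \; q_2) - (p_2 \; p_1 \; q_2) \big) \otimes 1.
\]
The bijection $t \mapsto p_3$, $\alpha \mapsto p_2$, $\alpha' \mapsto p_1$, $\beta' \mapsto q_2$ induces an isomorphism
\[
  \theta \colon \Sym(\{t, \alpha, \alpha', \beta'\}) \to \Sym(\{p_3, p_2, p_1, q_2\}) \times \{1\}
\]
between subgroups of $G$, and $\theta(v_{-2}) = v_2$.
By Lemma \ref{lem: closing}, the elements $v_{-2}, \ldots, v_2$ extend to a periodic chain with $v_{k+4} = v_k^{\,\phi}$.
Conjugating \eqref{eq: near} by the powers of $\phi$ gives the required vanishing.
The claim about coefficients holds for $v_{-2}, \ldots, v_2$ by inspection, and hence for all $v_k$.
\end{proof}

We now combine the two chains.

\begin{theorem} \label{thm: isolated chain}
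There is an integer $n_0 \geq 4$ with the following property.
For every positive multiple $n$ of $n_0$, there are a finite group $G$ and elements $u_k \in \Z[G]$, $k \in \Z/n\Z$, such that
\begin{enumerate}[(i)]
 \item $u_k * u_{k+1} = u_k$ for all $k$,
 \item $u_i * u_j = 0$ whenever $j \neq i+1$, and
 \item the $u_k$ are non-zero, have augmentation $0$, have coefficients in $\{0, \pm 1\}$, and have pairwise disjoint supports.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(v_k)$ be the chain from Proposition \ref{prop: near}, let $G_1$ be the finite group in which it lives, and let $n_0$ be a period of the chain that is divisible by $4$.
Given a multiple $n$ of $n_0$, let $b_k \in \Z[\Sym(\Omega_n)]$ be as in \eqref{eq: b}.
Put $G = \Sym(\Omega_n) \times G_1^4$ and
\[
  u_k = b_k \otimes v_k \otimes v_{k+1} \otimes v_{k+2} \otimes v_{k+3}.
\]
Each of the five factors is a chain, so (i) follows from \eqref{eq: tensor}.
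Statement (iii) follows from the corresponding properties of the factors.

For (ii), let $j \neq i+1$.
If $j \notin \{i-2, i-1, i\}$, then $b_i * b_j = 0$ by Proposition \ref{prop: far}.
Otherwise we may represent $i$ and $j$ by integers with $i - j \in \{0,1,2\}$.
Choose $s \in \{0,1,2,3\}$ such that $4 \mid j + s$.
Then $v_{i+s} * v_{j+s} = 0$ by Proposition \ref{prop: near}.
In both cases, one tensor factor of $u_i * u_j$ vanishes.
\end{proof}

\noindent At this point the augmentation conjecture is already refuted, since $u = \sum_k u_k$ is non-zero, $\eps(u) = 0$, and
\[
  u * u = \sum_{i,j} u_i * u_j = \sum_k u_k * u_{k+1} = u.
\]

\section{Subrings of $\Z[G]$}

We have just embedded $\Z$ in the augmentation ideal of some $\Z[G]$.
In this section we replace $\Z$ by an arbitrary ring $A$ whose additive group is free of finite rank $d \geq 1$.
We call an additive map \emph{split injective} if it has an additive left inverse.

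The first step is to express the multiplication of $A$ by permutations.

\begin{lemma} \label{lem: permutations}
There are a finite set $T$ with at least two elements, a split injective map $w \colon A \to \Z T$, and a map $\pi \colon T \to \Sym(T)$ such that
\[
  w(a) \, \pi(w(a')) = w(aa') \qquad \text{for all } a, a' \in A.
\]
Here $\pi$ is extended additively to a map $\Z T \to \Z \Sym(T)$.
\end{lemma}
\begin{proof}
Fix a basis $a_1, \ldots, a_d$ of $A$.
Let $X = \{x_0, x_1, \ldots, x_{d+1}\}$, and define $\iota \colon A \to \Z X$ by $\iota(a_r) = x_r - x_0$.

Given $i, k \in \{1, \ldots, d\}$, choose $g \in \Sym(X)$ with $x_i g = x_k$ and $x_{d+1} g = x_0$, and let $g'$ be $g$ followed by the transposition $(x_0 \; x_k)$.
Then $g$ and $g'$ agree outside $\{x_i, x_{d+1}\}$, and $x_i (g - g') = x_k - x_0$.
So $\iota(a_r)(g - g')$ equals $\iota(a_k)$ if $r = i$, and equals $0$ otherwise.
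Thus each matrix unit is induced by a difference of two permutations, and so is its negative.
Every additive endomorphism of $A$ is a sum of such maps.
Applying this to right multiplication by $a_l$, we find $N \geq 1$ and permutations $g_{l,s}^{\pm} \in \Sym(X)$ such that
\begin{equation} \label{eq: right mult}
  \iota(a) \sum_{s=1}^N \left( g_{l,s}^+ - g_{l,s}^- \right) = \iota(a a_l) \qquad (a \in A, \ 1 \leq l \leq d).
\end{equation}
We can use the same $N$ for all $l$ by adding terms with $g_{l,s}^+ = g_{l,s}^- = 1$.

Let $T = X \times \{1, \ldots, N\} \times \{+,-\}$, and let $\Sym(X)$ act on $T$ through the first coordinate.
Define
\[
  w(a) = \iota(a) \otimes \sum_{s=1}^N \big( (s,+) - (s,-) \big).
\]
The coefficient of $(x_l, 1, +)$ in $w(a)$ is the $l$th coordinate of $a$, so $w$ is split injective.
Put $\pi(x_l, s, \pm) = g_{l,s}^{\pm}$ for $1 \leq l \leq d$, and let $\pi$ send all other points of $T$ to the identity.
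In $\pi(w(a_l))$ the terms coming from $x_0$ cancel, so that
\[
  \pi(w(a_l)) = \sum_{s=1}^N \left( g_{l,s}^+ - g_{l,s}^- \right).
\]
By \eqref{eq: right mult}, we get $w(a) \pi(w(a_l)) = w(a a_l)$, and the lemma follows by additivity.
\end{proof}

\begin{proposition} \label{prop: A chain}
There is a periodic $A$-chain $(f_k)$ in a finite group such that $f_0$ is split injective.
\end{proposition}
\begin{proof}
Take $T$, $w$ and $\pi$ from Lemma \ref{lem: permutations}, and put $S = \Sym(T)$.
Let $M$ be the finite set of all maps $T \to S$, and let $H$ be the subgroup of $S^M$ generated by the elements
\[
  e_t = (\mu(t))_{\mu \in M}, \qquad t \in T.
\]
These elements are distinct because $S$ is non-trivial.
We need two properties of $H$.

First, projection onto the coordinate $\pi \in M$ is a homomorphism $\bar\pi \colon H \to S$ with $\bar\pi(e_t) = \pi(t)$.
Second, each $g \in S$ permutes $M$ by precomposition, and the resulting permutation of the coordinates of $S^M$ sends $e_t$ to $e_{tg}$.
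So $S$ acts on $H$ by automorphisms, permuting the generators as it permutes $T$.

Let $G = H \rtimes H$, where the complement acts on the normal factor through $\bar\pi$.
Write $e_t^{(0)}$ for the copy of $e_t$ in the normal factor and $e_t^{(1)}$ for its copy in the complement.
Then $e_t^{(0)} * e_r^{(1)} = e^{(0)}_{t \pi(r)}$ for all $t, r \in T$.
Define
\[
  f_i(a) = \sum_{t \in T} w(a)_t \, e_t^{(i)} \qquad (i = 0, 1).
\]
The map $f_0$ is split injective, and Lemma \ref{lem: permutations} gives $f_0(a) * f_1(a') = f_0(aa')$.
The natural isomorphism between the two copies of $H$ carries $f_0$ to $f_1$.
Now apply Lemma \ref{lem: closing} with $m = 1$.
\end{proof}

\begin{theorem} \label{thm: subrings}
Let $A$ be a ring whose additive group is free of finite rank.
Then there are a finite group $G$ and a split injective ring homomorphism $F \colon A \to \Z[G]$ with $\eps \circ F = 0$.
\end{theorem}
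\begin{proof}
We may assume that $A \neq 0$.
Let $(f_k)$ be the $A$-chain from Proposition \ref{prop: A chain}, and let $n$ be a period of it that is divisible by $n_0$.
Let $(u_k)$ be the elements that Theorem \ref{thm: isolated chain} provides for this $n$.
Let $G$ be the direct product of the two finite groups involved, and define
\[
  F(a) = \sum_{k \in \Z/n\Z} f_k(a) \otimes u_k.
\]
Then $\eps(F(a)) = 0$, and
\begin{align*}
  F(a) * F(a') &= \sum_{i,j} \big( f_i(a) * f_j(a') \big) \otimes (u_i * u_j) \\
               &= \sum_k \big( f_k(a) * f_{k+1}(a') \big) \otimes u_k = F(aa').
\end{align*}
Choose a group element $g$ in the support of $u_0$.
It has coefficient $\pm 1$ in $u_0$ and coefficient $0$ in all other $u_k$.
Taking the coefficient of $g$ in the second tensor factor therefore sends $F(a)$ to $\pm f_0(a)$.
Since $f_0$ is split injective, so is $F$.
\end{proof}

\section{Idempotents in the solvable case}

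The groups constructed above are far from solvable, and we now show that this cannot be avoided.
The argument uses the standard fact that the augmentation ideal of a finite $\ell$-group is nilpotent modulo the prime $\ell$ (see \cite[Chapter 3]{Passman}).
For an additive subgroup $A$ of $\Z[Q]$, we write $A * A$ for the additive span of the products of two elements of $A$.

\begin{theorem} \label{thm: solvable}
Let $Q$ be a quandle such that $\Inn(Q)$ is finite and solvable.
If $A$ is an additive subgroup of the augmentation ideal of $\Z[Q]$ with $A \subseteq A * A$, then $A = 0$.
In particular, every non-zero idempotent in $\Z[Q]$ has augmentation $1$.
\end{theorem}
\begin{proof}
Put $G = \Inn(Q)$, and extend $y \mapsto S_y$ to an additive map $S \colon \Z[Q] \to \Z G$.
Then $\Z[Q]$ is a right $\Z G$-module, and $a * b = a S(b)$.
So the hypothesis gives $A \subseteq A \, S(A)$.

For a normal subgroup $N$ of $G$, let $\Delta(N)$ be the kernel of $\Z G \to \Z(G/N)$, and put $J(N) = \Z[Q] \Delta(N)$.
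The group $J(N)$ is spanned by the elements $yg - y$ with $y \in Q$ and $g \in N$.
Hence $\Z[Q]/J(N)$ is the free abelian group on the $N$-orbits in $Q$.
Since $S_{yg} = g^{-1} S_y g$, we also have
\begin{equation} \label{eq: S of J}
  S(J(N)) \subseteq \Delta(N).
\end{equation}

Choose normal subgroups $G = N_0 \supseteq N_1 \supseteq \cdots \supseteq N_m = \{1\}$ of $G$ such that each $N_i/N_{i+1}$ has prime power order.
We show by induction that $A \subseteq J(N_i)$.
As $\eps(A) = 0$, we have $S(A) \subseteq \Delta(G)$, and so $A \subseteq J(N_0)$.

Suppose that $A \subseteq J(N_i)$, and let $N_i/N_{i+1}$ be an $\ell$-group.
By \eqref{eq: S of J} we have $A \subseteq A \Delta(N_i)$, and iterating gives $A \subseteq \Z[Q] \Delta(N_i)^r$ for all $r \geq 1$.
The augmentation ideal of $N_i/N_{i+1}$ is nilpotent modulo $\ell$.
Since this subgroup is normal in $G/N_{i+1}$, the ideal that it generates in $\Z(G/N_{i+1})$ is also nilpotent modulo $\ell$.
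So there is an $e \geq 1$ such that $\Delta(N_i)^e \subseteq \ell \, \Z G + \Delta(N_{i+1})$.
It follows that
\[
  A \subseteq \Z[Q] \Delta(N_i)^{er} \subseteq \ell^r \, \Z[Q] + J(N_{i+1}) \qquad \text{for all } r \geq 1.
\]
Because $\Z[Q]/J(N_{i+1})$ is free abelian, this forces $A \subseteq J(N_{i+1})$.
We conclude that $A \subseteq J(N_m) = 0$.

For the last claim, apply the first to $A = \Z u$, where $u$ is an idempotent with $\eps(u) = 0$.
\end{proof}

Stein proved, using the classification of finite simple groups, that $\Inn(Q)$ is solvable for every finite latin quandle $Q$ \cite{Stein}.
This gives the following consequence.

\begin{corollary} \label{cor: latin}
If $Q$ is a finite latin quandle, then every non-zero idempotent in $\Z[Q]$ has augmentation $1$.
\end{corollary}

\noindent Theorem \ref{thm: solvable} also covers all subquandles of $\Conj(G)$ for $G$ finite and solvable.
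It covers finite medial quandles as well, and for these it overlaps with the work in \cite{Ta}.

\section{Conclusions}

The quandle $\Conj(G)$ is never connected when $G$ is non-trivial, but this is easily repaired.

\begin{proposition} \label{prop: connected}
For every finite group $G$, the quandle $\Conj(G)$ embeds in a connected quandle that is a conjugacy class in a finite alternating group.
\end{proposition}
\begin{proof}
We may assume that $m = |G| \geq 2$.
Let $\langle z \rangle$ be cyclic of order $m$.
Since $z$ is central in $G \times \langle z \rangle$, the map $g \mapsto (g, z)$ is an injective quandle homomorphism, and every element of its image has order exactly $m$.
Let $G \times \langle z \rangle$ act on two copies of itself by right multiplication.
Then each $(g,z)$ becomes a product of $2m$ disjoint $m$-cycles on $2m^2$ points.

Let $Q$ be the set of all permutations of this cycle type.
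They are even.
Each of them commutes with an odd permutation: one of its own cycles if $m$ is even, and an involution exchanging two of its cycles if $m$ is odd.
So $Q$ is a single conjugacy class in the alternating group of degree $2m^2$.
This group is simple, so it is generated by $Q$, and therefore $Q$ is connected.
\end{proof}

To obtain one quandle that works for all algebras of a given rank, we let each element carry a multiplication table with it.
This device is in the spirit of Kantor's algebra of all multiplications on a vector space \cite{Kantor}.

\begin{theorem} \label{thm: universal}
For every $d \geq 1$ there is a finite connected quandle $Q$, which is a conjugacy class in an alternating group, with the following property.
For every ring of coefficients $R$, every $R$-algebra that is free of rank $d$ as an $R$-module is isomorphic to a subalgebra of the augmentation ideal of $R[Q]$.
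\end{theorem}
\begin{proof}
Let $V = \Z^{d+1}$, and make $U = V \otimes \Hom(V \otimes V, V)$ into a ring by
\[
  (x \otimes \mu)(y \otimes \nu) = \mu(x \otimes y) \otimes \nu.
\]
By Theorem \ref{thm: subrings} and Proposition \ref{prop: connected}, there are a quandle $Q$ of the required kind and a split injective ring homomorphism from $U$ to $\Z[Q]$ whose image has augmentation $0$.
A split injective map stays injective after tensoring with $R$.
So $R \otimes U$ embeds in the augmentation ideal of $R[Q]$.

Let $A$ be an $R$-algebra that is free of rank $d$.
Identify the module underlying the algebra $A \times R$ with $R \otimes V$, taking $(0,1)$ as the last basis vector.
The multiplication of $A \times R$ is then an element $\mu \in R \otimes \Hom(V \otimes V, V)$.
The map $x \mapsto x \otimes \mu$ is an $R$-algebra homomorphism from $A \times R$ to $R \otimes U$.
Since $(0,1)$ is idempotent, one of the coordinates of $\mu$ equals $1$, and so this homomorphism is injective.
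Its restriction to $A$ gives the embedding that we want.
\end{proof}

\begin{corollary} \label{cor: main}
There is a finite connected quandle $Q$ such that $\Z[Q]$ contains a non-zero idempotent of augmentation $0$.
In particular, the augmentation conjecture \cite[Conjecture 6.2]{ENS} is false.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm: universal} with $d = 1$ to the $\Z$-algebra $\Z$, and take the image of $1$.
\end{proof}

\begin{remark}
The conjecture fails by a wide margin.
By Theorem \ref{thm: universal}, the augmentation ideal of a finite connected quandle can contain the matrix ring $M_r(\Z)$ for any given $r$.
For $r \geq 2$ it then contains infinitely many idempotents, and $r$ pairwise orthogonal non-zero ones.
The theorem also shows that no non-trivial polynomial identity holds in the integral rings of all finite connected quandles.
Indeed, a non-zero non-associative polynomial fails to vanish on some free nilpotent ring of finite rank.
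\end{remark}

We end by indicating what the construction leaves open.

\begin{remark}
Our quandles are enormous, mostly because of the regular representations in Lemma \ref{lem: hall} and Proposition \ref{prop: connected}.
We do not know the order of the smallest counterexample.
Theorem \ref{thm: solvable} shows that the inner automorphism group of a finite counterexample is not solvable, but we do not know which non-solvable groups occur.
Nor do we know whether the conjecture holds for involutory quandles, since our chains use elements of orders $3$ and $6$.
Finally, by Corollary \ref{cor: latin} our examples are not latin, so they have no bearing on the separate conjecture \cite[Conjecture 3.10]{ENSS} about semi-latin quandles.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPS}
V.~G. Bardakov, I.~B.~S. Passi, and M.~Singh, \emph{Quandle rings}, J. Algebra Appl. \textbf{18} (2019), arXiv:1709.03069.

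\bibitem{BPS2}
V.~G. Bardakov, I.~B.~S. Passi, and M.~Singh, \emph{Zero-divisors and idempotents in quandle rings}, Osaka J. Math. \textbf{59} (2022), arXiv:2001.06843.

\bibitem{ENS}
M.~Elhamdadi, B.~Nunez, and M.~Singh, \emph{Enhancements of link colorings via idempotents of quandle rings}, J. Pure Appl. Algebra \textbf{227} (2023), arXiv:2207.09257.

\bibitem{ENSS}
M.~Elhamdadi, B.~Nunez, M.~Singh, and D.~Swain, \emph{Idempotents, free products and quandle coverings}, Internat. J. Math. \textbf{34} (2023), arXiv:2204.11288.

\bibitem{ETV}
M.~Elhamdadi, L.~Ta, and B.~Virgin, \emph{Fourier analysis and idempotents in quandle algebras}, preprint (2026), arXiv:2609.03799.

\bibitem{Hall}
P.~Hall, \emph{Some constructions for locally finite groups}, J. London Math. Soc. \textbf{34} (1959), 305--319.

\bibitem{Higman}
G.~Higman, \emph{A finitely generated infinite simple group}, J. London Math. Soc. \textbf{26} (1951), 61--64.

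\bibitem{Joyce}
D.~Joyce, \emph{A classifying invariant of knots, the knot quandle}, J. Pure Appl. Algebra \textbf{23} (1982), 37--65.

\bibitem{Kantor}
I.~L. Kantor, \emph{A universal conservative algebra}, Siberian Math. J. \textbf{31} (1990), 388--395.

\bibitem{KaurSingh}
D.~Kaur and P.~Singh, \emph{A note on idempotents in quandle rings}, preprint (2026), arXiv:2609.09183.

\bibitem{Matveev}
S.~V. Matveev, \emph{Distributive groupoids in knot theory}, Mat. Sb. \textbf{119} (1982), 78--88.

\bibitem{Passman}
D.~S. Passman, \emph{The algebraic structure of group rings}, Wiley-Interscience, New York, 1977.

\bibitem{Stein}
A.~Stein, \emph{A conjugacy class as a transversal in a finite group}, J. Algebra \textbf{239} (2001), 365--390.

\bibitem{Ta}
L.~Ta, \emph{The zero divisor and augmentation conjectures for medial quandle rings}, preprint (2026), arXiv:2610.20306.

\end{thebibliography}

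\end{document}
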